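# A short proof that odd Jacobi diagrams vanish through four loops, with an extension to six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuperberg recently proved that connected Jacobi diagrams with an odd number of legs and at most four loops vanish modulo AS and IHX. We give a short proof directly from these relations. After cycles are replaced by symmetrized wheels, a count leaves exactly one vertex outside the wheels, and two applications of IHX around a wheel finish the proof. A separate section extends the theorem to six loops.

## 1. Introduction

A *Jacobi diagram* is a finite graph whose vertices are univalent (*legs*) or trivalent, with a cyclic order of the half-edges at each trivalent vertex. Let $\mathcal P_{g,\ell}$ be the rational vector space spanned by connected Jacobi diagrams with $\ell$ legs and $g$ loops (first Betti number $g$), modulo the AS and IHX relations. It is conjectured that $\mathcal P_{g,\ell}=0$ for all odd $\ell$. Equivalently, rational Vassiliev invariants cannot distinguish a knot from its inverse [1].

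**Previous results.** The conjecture is elementary for $g\le 2$. It holds for $\ell=1$ by Vogel [9], and for $g+\ell\le 13$ by Kneissler [5]. Dasbach claimed it for $g\le 6$ in his thesis (see [4]). Moskovich and Ohtsuki found a gap in his argument for $g\ge3$ and proved the case $g=3$ [8]. The best result to date is the following.

**Theorem 1** (Kuperberg [6]). *If $g\le4$ and $\ell$ is odd, then $\mathcal P_{g,\ell}=0$.*

Kuperberg's proof is the only one I know of. It encodes legs as twisted coefficients, introduces commuting coloured legs, and proves four vanishing lemmas. It also needs a two-coloured three-loop theorem, proved using the Zariski density of $\mathrm{SL}(3,\mathbb Z)$ and representation theory. It then goes through the bridgeless trivalent graphs with four loops.

**What is new.** Section 2 is a complete proof of Theorem 1 that uses none of these tools and no earlier vanishing result. It treats all $g\le 4$ at once, with no list of graphs. Its main step is a spanning set for $\mathcal P_{g,\ell}$ that is valid for every $g$. With some further calculation, this also gives the five- and six-loop cases, which are left open in [6].

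**Theorem 2.** *If $g\le6$ and $\ell$ is odd, then $\mathcal P_{g,\ell}=0$.*

Theorem 2 is proved in Section 3, which is not needed for Theorem 1.

**Credit.** Relation (S) below is a standard form of IHX [3]. Symmetrizing a cycle is the Poincaré–Birkhoff–Witt argument of [1], and gluing diagrams to wheels is familiar from [2]. Mellor and Thurston [7], working with link diagrams, push an end along a tree and solve a sliding relation for a repeated term, as we do. Lemma 3 was suggested by the digon and triangle lemmas of [6]. I know Dasbach's thesis only through the account in [8].

## 2. Proof of Theorem 1

### 2.1. White vertices and sliding

Call the ordinary trivalent vertices *black*. A *wheel* is a circle in the plane with $n\ge1$ outward spokes and all its vertices oriented counterclockwise. A *white vertex* of valence $n$ is an abbreviation: it stands for the average of the $n!$ ways of joining its half-edges to the spokes of a wheel.

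From now on, diagrams may contain white vertices. Each white vertex counts as one extra loop. The AS relation gives two rules.

* **(Z1)** A diagram with a white vertex of odd valence is zero. Indeed, reflecting a wheel reverses all $n$ of its vertices.
* **(Z2)** A diagram is zero if some black vertex is joined to two legs, or is joined twice to one white vertex.

Let $G$ be a diagram, possibly disconnected, with a *loose edge*, meaning an edge with one end unattached. Let $V$ be a black or white vertex. For a half-edge $h$ at $V$, form $G_h$ by attaching the loose end to a new black vertex on $h$, with cyclic order (towards $V$, loose edge, away from $V$). Then

$$\sum_{h\text{ at }V}G_h=0. \tag{S}$$

For black $V$ this is the IHX relation. For white $V$, add up the relations at all the vertices of each wheel in the average. The two terms on each rim edge cancel by AS, and the terms on the spokes remain.

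We call (S) *sliding the loose edge across $V$*. To slide an edge that ends at a black vertex $v$, we first *detach* it: we make it loose and erase $v$, merging the other two edges at $v$.

### 2.2. A spanning set

A leg is *black* if it is adjacent to a black vertex. A cycle is *black* if all its vertices are black. A diagram is *reduced* if it has no black cycle and no black leg.

**Lemma 3.** *Reduced diagrams span $\mathcal P_{g,\ell}$.*

*Proof.* We use induction, first on the number of black vertices and then on the number of black legs. The following two claims suffice.

*(a) A diagram $D$ with a black cycle is a combination of diagrams with fewer black vertices.*

Up to sign, the cycle is the rim of a wheel with $n$ spokes. If $n\ge2$, slide a spoke across the next rim vertex. This shows that interchanging two consecutive spokes changes $D$ by a diagram with equally many black vertices and a black cycle of length $n-1$. Modulo such diagrams, $D$ therefore equals its average over all orders of the spokes. That average is $D$ with the cycle replaced by a white vertex. For $n=1$ there are no correction terms, so (a) follows by induction on $n$.

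*(b) A diagram with a black leg and no black cycle is a combination of diagrams with equally many black vertices and fewer black legs.*

Choose a black leg, and write $v$ for the vertex that carries it as it moves. If the other two neighbours of $v$ are black, slide the leg across one of them. This moves the leg onto each of the two edges beyond that neighbour. In each term, continue away from the starting point until $v$ has a second neighbour that is not black. The process stops because the black vertices form a forest.

If $v$ now meets a second leg, the term is zero by (Z2). Otherwise $v$ is joined to the leg and to a white vertex $W$. Detach the third edge of $v$, so that the leg lands on $W$, and slide the detached edge across $W$. Each of the $k\ge1$ legs now at $W$ gives back the term under consideration, with the same sign. Every other half-edge at $W$ gives a diagram with one black leg fewer. Dividing by $k$ proves (b). ∎

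**Lemma 4.** *Let $D\in\mathcal P_{g,\ell}$ be a nonzero reduced diagram, with $\ell$ odd. Suppose that it has $b$ black vertices, forming $t$ trees, and $s$ edges with both ends white. Then $b$ is odd and*

$$g=1+b+t+s.$$

*Proof.* A graph has an even number of vertices of odd valence. By (Z1), those of $D$ are the $\ell$ legs and the $b$ black vertices. Hence $b$ is odd.

A black tree with $m$ vertices has $m+2$ outgoing edges, all ending at white vertices. Delete the legs and contract each black tree to a point. If there are $r$ white vertices, the result is a connected graph with $r+t$ vertices and $b+2t+s$ edges. Adding one loop for each white vertex gives

$$g=(b+2t+s)-(r+t)+1+r=1+b+t+s.\qquad∎$$

### 2.3. End of the proof

Suppose that $g\le4$, that $\ell$ is odd, and that $\mathcal P_{g,\ell}\neq0$. By Lemma 3 there is a nonzero reduced diagram $D$. By Lemma 4 it has exactly one black vertex $v$ and at most one edge $e$ with both ends white.

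By (Z2), the neighbours of $v$ are three distinct white vertices. Name them $A,B,C$ as follows. If $e$ meets two of them, these are $B$ and $C$. If $e$ meets just one, that one is $C$.

Detach from $v$ the edge coming from $A$, and slide it across $B$. After the detachment, $B$ has $k\in\{1,2\}$ edges to $C$, some number $m$ of legs, and no other edges. Thus

$$kD\pm mD'=0,$$

where $D'$ (needed only if $m>0$) has its black vertex joined to $A$, to $B$ and to a leg.

In $D'$, detach from the black vertex the edge coming from $B$, and slide it across $A$. Now every edge at $A$ leads to a leg, so all the terms of (S) are equal. Hence $D'=0$, and so $D=0$. This contradiction proves Theorem 1. ∎

## 3. Five and six loops

### 3.1. A relation among forests

Fix white vertices $1,\dots,r$ of valences $n_1,\dots,n_r$. Consider forests of unitrivalent trees whose ends are labelled by $1,\dots,r$, modulo AS and IHX. They span a commutative algebra under disjoint union.

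We use the usual multilinear Lie notation. An end labelled $i$ is $x_i$. The bracket $[p,q]$ joins two rooted trees at a vertex oriented $(p,q,\text{root})$, and $\langle p,q\rangle$ joins two roots. Put

$$S_{ij}=\langle x_i,x_j\rangle\quad\text{(a strut)},\qquad Y_{ijk}=\langle[x_i,x_j],x_k\rangle .$$

Let $F$ be a forest with $k_i$ ends labelled $i$. Define $\Phi(F)$ by attaching these ends to the white vertex $i$, adding $n_i-k_i$ legs there, and dividing by $N_F=\prod_i(n_i-k_i)!$. Put $\Phi(F)=0$ if some $k_i>n_i$. The linear map $\Phi$ takes values in the space of all Jacobi diagrams modulo AS and IHX, of which $\mathcal P_{g,\ell}$ is a direct summand. Write $F\equiv F'$ if $\Phi(F)=\Phi(F')$.

Every diagram in Lemma 4 is a multiple of some $\Phi(F)$. For $g\le6$, that lemma leaves three kinds of forest:

* **(A)** $H\,Y_{ijk}$, where $H$ is a tree with four ends;
* **(B)** a tree with five ends, times at most one strut;
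* **(C)** $Y_{ijk}$ times at most three struts.

To prove Theorem 2, we show that each of these is $\equiv0$.

For $i\ne j$, let $\partial_{ij}$ be the derivation that sums over all ways of replacing one end $x_i$ by $[x_i,x_j]$. Put $\delta_{ij}=\partial_{ij}+\partial_{ji}$. For $k\neq i,j$ we have

$$\delta_{ij}S_{ik}=Y_{ijk}=-\delta_{ij}S_{jk},$$

and $\delta_{ij}$ kills every other strut.

**Lemma 5.** *$\delta_{ij}F\equiv0$ for every forest $F$.*

*Proof.* We may assume that $k_m\le n_m$ for all $m$. Put $a=n_i-k_i$ and $c=n_j-k_j$. If $c=0$, then $\Phi(\partial_{ij}F)=0$ by definition.

Otherwise, in the diagram of $F$, turn one leg at $j$ into a loose edge and slide it across $i$. The ends of $F$ at $i$ give the terms of $\partial_{ij}F$. Each of the $a$ legs at $i$ gives the same diagram $E_{ij}$, in which a leg at $i$ and a leg at $j$ have been replaced by a black vertex oriented $(i,j,\text{leg})$. In either case,

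$$\Phi(\partial_{ij}F)=-\frac{ac}{N_F}\,E_{ij},$$

where the right side is read as zero if $ac=0$. By AS, $E_{ji}=-E_{ij}$. ∎

### 3.2. Case (A)

For a partition of the labels into sets $I,J,K$, put

$$x_I=\sum_{i\in I}x_i,\qquad z=[x_I,x_J],\qquad Q_{I|J}=\langle z,z\rangle .$$

If $i$ and $i'$ lie in the same part, then $\delta_{ii'}$ kills $x_I$ and $x_J$. So for every $k\ne i,i'$,

$$Q_{I|J}Y_{ii'k}=\delta_{ii'}(Q_{I|J}S_{ik})\equiv0. \tag{1}$$

The derivation $\delta=\sum_{i\in I,\,j\in J}\delta_{ij}$ sends $z$ to $[z,x_I+x_J]$, so it too kills $Q_{I|J}$. Apply it to $Q_{I|J}S_{ik}$ and to $Q_{I|J}S_{jk}$, where $i\in I$, $j\in J$ and $k\in K$. This gives

$$\sum_{j\in J}Q_{I|J}Y_{ijk}\equiv0,\qquad \sum_{i\in I}Q_{I|J}Y_{ijk}\equiv0. \tag{2}$$

If $|J|=1$, then (1) and (2) show that $Q_{I|J}Y\equiv0$ for every $Y$. A nonzero $H$ with a repeated label $a$ is $\pm\langle[x_b,x_a],[x_c,x_a]\rangle$. By polarization it is a combination of the $Q_{I|\{a\}}$. This settles every $H$ with a repeated label.

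Now let $H$ have labels $1,2,3,4$, and work modulo trees with a repeated label. Put

$$h_2=\langle[x_1,x_2],[x_3,x_4]\rangle,\quad h_3=\langle[x_1,x_3],[x_4,x_2]\rangle,\quad h_4=\langle[x_1,x_4],[x_2,x_3]\rangle .$$

Then $h_2+h_3+h_4=0$ by IHX, and

$$Q_{12|34}=2(h_4-h_3),\quad Q_{13|24}=2(h_2-h_4),\quad Q_{14|23}=2(h_3-h_2).$$

So these three elements sum to zero and have the same span as the $h_i$. Write $Q=Q_{13|24}$ and $Q'=Q_{14|23}$. By (1) and relabelling, it suffices to treat $QY_{12k}$ with $k>4$.

Relation (1) for $Q_{12|34}$ gives $(Q+Q')Y_{12k}\equiv(Q+Q')Y_{34k}\equiv0$. Therefore

$$QY_{12k}\equiv QY_{34k}\equiv Q'Y_{43k}\equiv Q'Y_{12k}\equiv-QY_{12k},$$

where the first and third steps each use both parts of (2). Hence $QY_{12k}\equiv0$.

### 3.3. Case (B)

Let $U$ be the span of all $\delta_{ij}H$, where $H$ is a tree with four ends. It suffices to show that every tree $T$ with five ends lies in $U$. Indeed, $\delta_{ij}H\equiv0$ by Lemma 5, and for a strut $S$ we have $(\delta_{ij}H)S\equiv-H\,\delta_{ij}S\equiv0$ by case (A).

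Abbreviate $x_a$ to $a$. The tree $T$ has two *forks* (pairs of ends at a common vertex) and one middle end. It vanishes by AS if a fork has two equal labels, or if both forks have the same pair of labels. Assume neither happens. Then $T$ has at least three distinct labels, and one of the following holds.

1. *Some fork $[b,c]$ has labels that occur nowhere else.* Then $T=\delta_{bc}H$, where $H$ has the single end $b$ in place of that fork.

2. *The labels are $a,a,b,c,d$, and both forks contain $a$.* Then $T=\pm\langle a,[b,[c,[d,a]]]\rangle$. By the Jacobi identity, this is symmetric in $b,c,d$ modulo trees of type 1. Reversing the order of $b,c,d$ negates it. So $2T\in U$.

3. *The labels are $a,a,b,b,c$.* Up to exchanging $a$ and $b$,
$$T=\pm\langle[[a,c],b],[a,b]\rangle=\pm\tfrac12\,\delta_{ac}\langle[a,b],[a,b]\rangle .$$

4. *The labels are $a,a,a,b,c$.* Then $T=\pm\langle[[b,a],a],[a,c]\rangle$. This equals $\pm\delta_{ab}\langle[b,a],[a,c]\rangle$ modulo trees of type 3.

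### 3.4. Case (C)

Take variables $\xi_{ij}=\xi_{ji}$ and put $\sigma=\sum_{i\le j}\xi_{ij}S_{ij}$. For a linear functional $w$ on diagrams and $0\le s\le3$, put

$$y_{ijk}=w\big(\Phi(Y_{ijk}\sigma^s)\big)\in\mathbb Q[\xi].$$

The coefficients of these polynomials are positive multiples of the values of $w\Phi$ on the forests in (C). The $y_{ijk}$ are alternating in $i,j,k$ and homogeneous of degree $s$. Lemma 5, applied to $\sigma^{s+1}$, gives

$$\sum_k(\xi_{ik}-\xi_{jk})\,y_{ijk}=0\qquad(i\ne j). \tag{3}$$

We show that these properties force $y=0$. After multiplying every $y_{ijk}$ by $\xi_{11}^{3-s}$, we may assume that the degree is $3$.

**Step 1: the shape of $y_{123}$.** Call a variable $\xi_{ab}$ *outer* for a triple of labels if exactly one of $a,b$ lies in the triple. The outer variables for $\{1,2,3\}$ form three vectors $u_a=(\xi_{al})_{l>3}$, with $a=1,2,3$.

By (3), $y_{123}$ vanishes whenever two of the $u_a$ coincide. Use the coordinates $p=u_1-u_3$, $q=u_2-u_3$ and $u_3$. Every monomial must then involve both $p$ and $q$. The part of outer degree two is thus bilinear in $p,q$, and it vanishes when $p=q$. Hence

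$$y_{123}=\beta(u_1,u_2)+\beta(u_2,u_3)+\beta(u_3,u_1)+\gamma(u_1,u_2,u_3).$$

Here $\beta$ is an alternating bilinear form whose entries are linear in the non-outer variables, and $\gamma$ is a cubic form that vanishes when two arguments agree. The same holds for every triple.

**Step 2: every monomial of $y_{ijk}$ involves each of the indices $i,j,k$.** Fix $k$ and a monomial $M$ of degree four that does not involve the index $k$. Let $f(i,j)$ be the coefficient of $M$ in $\xi_{ij}y_{ijk}$. We must show that $f=0$.

The function $f$ is antisymmetric, and (3) for the pair $(i,k)$ gives $\sum_jf(i,j)=0$. So $f$ is a flow on a simple graph with at most four edges, given by the factors of $M$. If it is nonzero, it is a constant flow around a triangle or a quadrilateral.

*Triangle.* Write $M=\xi_{ab}\xi_{bc}\xi_{ca}\,\eta$. If the variable $\eta$ is a side of the triangle, name that side $ab$. Otherwise $\eta$ involves at most one corner, and we name the corners so that it involves neither $a$ nor $b$. In both cases $\eta$ is non-outer for $\{a,b,k\}$. Now $f(a,b)$ is the coefficient of $\eta\,\xi_{ac}\xi_{bc}$ in $y_{abk}$. This is zero because $\beta$ has zero diagonal.

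*Quadrilateral.* For distinct $a,b,c,d\neq k$, let $\phi(a,b,c,d)$ be the coefficient of $\xi_{bc}\xi_{cd}\xi_{da}$ in $y_{abk}$. This is the flow around $abcd$ for the corresponding $M$, so $\phi$ is invariant under cyclic shifts. Since $\beta$ is alternating, $\phi(a,b,d,c)=-\phi(a,b,c,d)$. Hence every adjacent transposition negates $\phi$. A cyclic shift is a product of three such transpositions, so $\phi=0$.

**Step 3: conclusion.** A non-outer variable $\eta$ for $\{1,2,3\}$ omits one of these three indices, say $3$. By Step 2, no monomial $\eta\,\xi_{1l}\xi_{2m}$ with $l,m>3$ occurs in $y_{123}$. Therefore $\beta=0$.

By Step 2 again, $\gamma$ is trilinear, and hence alternating. So the only possible monomials of $y_{123}$ are $\xi_{1l}\xi_{2m}\xi_{3n}$ with $l,m,n>3$ distinct.

Take the coefficient of $\xi_{13}\xi_{1l}\xi_{2m}\xi_{3n}$ in (3) for the pair $(1,2)$. Only $k=3,l,m$ can contribute. For $k=l$ and $k=m$, the required monomial of $y_{12k}$ omits the index $k$, so these contributions vanish by Step 2. The contribution of $k=3$ is the coefficient of $\xi_{1l}\xi_{2m}\xi_{3n}$ in $y_{123}$, which is therefore zero.

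Thus $y=0$, which completes the proof of Theorem 2. ∎
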